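\documentclass{amsart}

\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{lemma}[equation]{Lemma}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{definition}
\newtheorem{exmp}[equation]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Li}{\operatorname{L}}
\newcommand{\soc}{\operatorname{soc}}
\newcommand{\rchi}{\widetilde{\chi}}

\title{Equivariant Euler characteristics of subspace posets via flags of modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  M\o ller's formulas for the ($p$-primary) equivariant reduced Euler
  characteristics of subspace posets are derived from one involution
  and one geometric series.
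\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\label{sec:intro}

Suppose that a finite group $G$ acts on a finite poset $\Pi$, and that
$A$ is a group with only finitely many homomorphisms to each finite
group. Put
\begin{equation}\label{eq:chiA}
  \rchi_A(\Pi,G) = \frac{1}{|G|} \sum_{Y \in \Hom(\Z \times A,G)} \rchi(C_\Pi(Y)),
\end{equation}
where $C_\Pi(Y)$ is the subposet fixed by the image of $Y$. The
reduced Euler characteristic $\rchi$ of a poset is the sum of
$(-1)^{|\sigma|-1}$ over its chains $\sigma$, the empty chain
included. For $A=\Z^r$, the number \eqref{eq:chiA} is the $(r+1)$th
equivariant reduced Euler characteristic $\rchi_{r+1}(\Pi,G)$ of
Atiyah--Segal \cite{AS} and Tamanoi \cite{Tam1}. For $A=\Z_p^r$ it is
the $p$-primary version $\rchi_{r+1}(\Pi,G,p)$. We are concerned with
the action of $\GL_n(\F_q)$ on the poset $\Li_n^*(\F_q)$ of subspaces
of $\F_q^n$ other than $0$ and $\F_q^n$.

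\begin{defn}\label{defn:F}
  The generating function of $A$ at the prime power $q$ is
  \begin{equation*}
    F_A(x,q) = 1 + \sum_{n \geq 1} \rchi_A(\Li_n^*(\F_q),\GL_n(\F_q))\,x^n .
  \end{equation*}
  It is denoted $F_{r+1}(x,q)$ when $A=\Z^r$ and $F_{r+1}(x,q,p)$ when
  $A=\Z_p^r$.
\end{defn}

This note gives a short proof of the following two theorems of
M\o ller \cite[Theorem~1.4, Corollary~1.5, Theorem~1.7]{Mol}.

\begin{thm}\label{thm:main}
  For every prime power $q$ and every $r \geq 0$,
  \begin{equation*}
    F_{r+1}(x,q) = \exp\Big(-\sum_{n \geq 1} (q^n-1)^r \frac{x^n}{n}\Big)
    = \prod_{0 \leq j \leq r} (1-q^jx)^{(-1)^{r-j}\binom rj}.
  \end{equation*}
\end{thm}

Thus $F_1(x,q)=1-x$, $F_2(x,q)=\frac{1-qx}{1-x}$ and
$F_3(x,q)=\frac{(1-x)(1-q^2x)}{(1-qx)^2}$.

\begin{thm}\label{thm:prim}
  For every prime $p$, every prime power $q$ and every $r \geq 0$,
  \begin{equation*}
    F_{r+1}(x,q,p) = \exp\Big(-\sum_{n \geq 1} (q^n-1)_p^r \frac{x^n}{n}\Big).
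  \end{equation*}
\end{thm}

Both follow from one product formula, in which $A$ need not be
abelian.

\begin{thm}\label{thm:product}
  $\displaystyle F_A(x,q) = \prod_{[S]} (1-x^{\dim S})$, where $[S]$
  runs through the isomorphism classes of finite-dimensional simple
  $\F_q[A]$-modules.
\end{thm}

The idea is that $F_A(x,q)$ counts, with signs, isomorphism classes of
modules equipped with a flag of submodules. The flags in
non-semisimple modules cancel in pairs. A flag in a semisimple module
is nothing more than the list of its subquotients, so what remains is a
geometric series. Apart from the orbit-counting lemma, we use only
textbook facts about semisimple modules and finite fields.

The function $F_2(x,q)$ was found by Th\'evenaz \cite{Thev} in
connection with the Kn\"orr--Robinson form \cite{KR} of Alperin's
conjecture. The only earlier proof of Theorems~\ref{thm:main} and
\ref{thm:prim} known to us is the one in \cite{Mol}, which is an
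induction on $r$. It describes the centralizer and the invariant
subspaces of each semisimple element, applies a multiplicativity lemma
for products of lattices, and arrives at a recurrence expressing
$F_{r+1}$ over $\F_q$ in terms of $F_r$ over all finite extensions of
$\F_q$. The recurrence is then solved, in the $p$-primary case by a
M\"obius function calculation that M\o ller attributes to a referee.
The sequels \cite{MolU,MolSp} on unitary and symplectic groups follow
the same plan and take the linear case as input. The proof below needs
no induction, no structure of centralizers, no multiplicativity lemma
and no M\"obius inversion.

Several ingredients are borrowed. Trading the factor $\Z$ in
\eqref{eq:chiA} for a count of orbits (Lemma~\ref{lemma:orbits}) is
standard \cite{HKR,Tam2}. Lemma~\ref{lemma:cancel} is a conical
contraction in the sense of Quillen \cite[\S1.5]{Qui}, written as a
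pairing of chains in the manner of \cite{KR}. For abelian $A$ it is the
contraction used in \cite[Lemma~2.6]{Mol}. A related reduction of an
alternating sum over flags to semisimple objects appears in Reineke's
Hall algebra count of simple quiver representations \cite{Rei}.
Lemma~\ref{lemma:euler} is the classical Euler product for the zeta
function of $\operatorname{Spec}\F_q[A]$; see \cite{CKV} for such zeta
functions of groups. The simplification comes from treating all of $A$
at once and sorting the flags by their subquotients
(Lemma~\ref{lemma:split}). This step replaces the recurrence and its
solution.

We keep to the notation below throughout.

\medskip
\begin{tabular}{c|l}
  $\F_q$ & a field of prime power order $q$ \\
  $\Z_p$ & the additive group of $p$-adic integers, $p$ a prime \\
  $m_p$ & the largest power of $p$ dividing $m$ \\
  module & an $\F_q[A]$-module of finite dimension over $\F_q$ \\
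  $\soc M$ & the socle of $M$, the sum of its simple submodules \\
  $[\,\cdot\,]$ & isomorphism class
\end{tabular}

\section{Equivariant Euler characteristics and flags of modules}
\label{sec:flags}

A \emph{flag of length $k$} in a module $M$ is a chain of submodules
\begin{equation*}
  M_\bullet \colon \quad 0 = M_0 \subsetneq M_1 \subsetneq \cdots \subsetneq M_k = M .
\end{equation*}
Its \emph{weight} is $w(M_\bullet)=(-1)^k x^{\dim M}$. The zero module
has a single flag, of length $0$ and weight $1$. Flags in $M$ and $M'$
are \emph{isomorphic} if some module isomorphism $M \to M'$ carries
one to the other. By the hypothesis on $A$ there are finitely many
isomorphism classes of flags in each dimension, so the sums and
products below make sense as formal power series.

\begin{lemma}\label{lemma:orbits}
  $F_A(x,q) = \sum_{[M_\bullet]} w(M_\bullet)$, summed over all
  isomorphism classes of flags.
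\end{lemma}
\begin{proof}
  Both sides have constant term $1$. Fix $n \geq 1$ and put
  $G=\GL_n(\F_q)$. Let $\Omega_k$ be the set of pairs $(X,V_\bullet)$
  where $X \in \Hom(A,G)$ and $V_\bullet$ is a flag of length $k$ in
  the module $\F_q^n$ defined by $X$. The group $G$ acts on $\Omega_k$
  by $g(X,V_\bullet)=(gXg^{-1},gV_\bullet)$. Its orbits are the
  isomorphism classes of flags of length $k$ in $n$-dimensional
  modules.

  A homomorphism $Y \colon \Z \times A \to G$ is a pair $(g,X)$ with
  $g \in G$, $X \in \Hom(A,G)$ and $gXg^{-1}=X$. After adjoining $0$
  and $\F_q^n$, a chain of $k-1$ elements in $C_{\Li_n^*(\F_q)}(Y)$
  becomes a flag $V_\bullet$ with $(X,V_\bullet) \in \Omega_k$ and
  $gV_\bullet=V_\bullet$. Choosing $Y$ and such a chain therefore
  amounts to choosing $g \in G$ and a point of $\Omega_k$ fixed by
  $g$. The chain has sign $(-1)^{k-2}=(-1)^k$, so
  \begin{equation*}
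    \rchi_A(\Li_n^*(\F_q),G)
    = \sum_{k=1}^n (-1)^k \frac{1}{|G|} \sum_{g \in G} |\Omega_k^g|
    = \sum_{k=1}^n (-1)^k |\Omega_k/G|
  \end{equation*}
  by the orbit-counting lemma.
\end{proof}

\begin{lemma}\label{lemma:cancel}
  The isomorphism classes of flags in non-semisimple modules have
  total weight $0$.
\end{lemma}
\begin{proof}
  Let $M_\bullet$ be a flag in a module $M \neq \soc M$. Let $U$ be
  its smallest member not contained in $\soc M$, and put
  $W = U \cap \soc M$. Then $W \subsetneq U$, and $W \neq 0$ because
  the nonzero module $U$ has a simple submodule. Every member smaller
  than $U$ lies in $\soc M$ and hence in $W$. So $W$ is different from
  $0$ and $M$ and is comparable with every member of the flag.

  Delete $W$ from the flag if it is a member, and insert it if it is
  not. As $W \subseteq \soc M$, the new flag has the same $U$ and the
  same $W$, so this operation is an involution. Module isomorphisms
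  preserve socles, so it induces an involution on isomorphism classes.
  It keeps $M$ and changes the length by one, and thus negates the
  weight.
\end{proof}

Let $Z(x)=\sum_{[N]} x^{\dim N}$, summed over the isomorphism classes
of semisimple modules, including $0$. Such a class is specified by the
multiplicities of the simple modules in it, so
\begin{equation}\label{eq:Z}
  Z(x) = \prod_{[S]\text{ simple}} (1-x^{\dim S})^{-1}.
\end{equation}

\begin{lemma}\label{lemma:split}
  The isomorphism classes of flags of length $k$ in semisimple modules
  have total weight $(1-Z(x))^k$.
\end{lemma}
\begin{proof}
  Given a flag $M_\bullet$ of length $k$ in a semisimple module, choose
  a complementary submodule $N_i$ to $M_{i-1}$ in $M_i$ for
  $1 \leq i \leq k$. Then $M_i = N_1 \oplus \cdots \oplus N_i$ and
  $N_i \cong M_i/M_{i-1}$. Hence
  \begin{equation*}
    [M_\bullet] \longmapsto ([M_1/M_0],\ldots,[M_k/M_{k-1}])
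  \end{equation*}
  is a bijection onto the set of all $k$-tuples of isomorphism classes
  of nonzero semisimple modules, with inverse given by forming partial
  direct sums. Dimensions add, so the total weight is
  $(-1)^k(Z(x)-1)^k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:product}]
  The three lemmas give
  \begin{equation}\label{eq:geometric}
    F_A(x,q) = \sum_{k \geq 0} (1-Z(x))^k = Z(x)^{-1},
  \end{equation}
  and \eqref{eq:Z} finishes the proof.
\end{proof}

\begin{exmp}
  Take $A=\Z$ and $n=2$. The non-semisimple modules are the $q-1$
  invertible Jordan blocks. Each has one flag of length $1$ and one of
  length $2$, and these cancel. There remain $q^2-q$ classes of flags
  of length $1$, one for each characteristic polynomial, and $(q-1)^2$
  of length $2$, one for each ordered pair of eigenvalues in
  $\F_q^\times$. Therefore
  $\rchi_2(\Li_2^*(\F_q),\GL_2(\F_q)) = (q-1)^2-(q^2-q)=1-q$.
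\end{exmp}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:main}

When $A$ is abelian, the simple modules are finite fields and can be
counted through their embeddings.

\begin{lemma}\label{lemma:euler}
  If $A$ is abelian, then
  $\displaystyle \log F_A(x,q) = -\sum_{n \geq 1}
  |\Hom(A,\F_{q^n}^\times)| \frac{x^n}{n}$.
\end{lemma}
\begin{proof}
  The ring $R=\F_q[A]$ is commutative. The isomorphism classes of
  simple modules of dimension $d$ therefore correspond bijectively, by
  $S=R/\mathfrak m$, to the maximal ideals $\mathfrak m$ with
  $R/\mathfrak m \cong \F_{q^d}$.

  A group homomorphism $A \to \F_{q^n}^\times$ is the same as an
  $\F_q$-algebra homomorphism $R \to \F_{q^n}$. Its image is a finite
  domain, hence a field, so its kernel is one of these maximal ideals.
  The homomorphisms with kernel $\mathfrak m$ are the
  $\F_q$-embeddings of $R/\mathfrak m \cong \F_{q^d}$ in $\F_{q^n}$.
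  There are $d$ of these if $d \mid n$ and none otherwise. By
  Theorem~\ref{thm:product},
  \begin{equation*}
    -\log F_A(x,q) = \sum_{[S]} \sum_{m \geq 1} \frac{x^{m \dim S}}{m}
    = \sum_{n \geq 1} \frac{x^n}{n} \sum_{[S] \,:\, \dim S \mid n} \dim S
    = \sum_{n \geq 1} |\Hom(A,\F_{q^n}^\times)| \frac{x^n}{n}. \qedhere
  \end{equation*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Since $|\Hom(\Z^r,\F_{q^n}^\times)|=(q^n-1)^r$,
  Lemma~\ref{lemma:euler} and the binomial theorem give
  \begin{equation*}
    \log F_{r+1}(x,q) = -\sum_{n \geq 1} (q^n-1)^r \frac{x^n}{n}
    = \sum_{0 \leq j \leq r} (-1)^{r-j}\binom rj \log(1-q^jx). \qedhere
  \end{equation*}
\end{proof}

\section{The $p$-primary generating functions}
\label{sec:prim}

Only the count of homomorphisms changes when $\Z^r$ is replaced by
$\Z_p^r$.

\begin{proof}[Proof of Theorem~\ref{thm:prim}]
  Every homomorphism from $A=\Z_p^r$ to a group of order $m$ factors
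  through $A/mA \cong (\Z/m_p\Z)^r$. In particular, there are finitely
  many of them and all are continuous. The group $\F_{q^n}^\times$ is
  cyclic of order $q^n-1$, so
  $|\Hom(A,\F_{q^n}^\times)|=(q^n-1)_p^r$. Now apply
  Lemma~\ref{lemma:euler}.
\end{proof}

\subsection{The reciprocal generating functions}

The proof also explains what the reciprocal power series count. The
case $r=1$ of the next statement is in \cite[\S3.1, \S4.1]{Mol}.

\begin{cor}
  The coefficient of $x^n$ in $F_{r+1}(x,q)^{-1}$ is the number of
  conjugacy classes of commuting $r$-tuples of elements of order prime
  to $q$ in $\GL_n(\F_q)$. The coefficient of $x^n$ in
  $F_{r+1}(x,q,p)^{-1}$ is the number of those classes whose entries
  all have $p$-power order.
\end{cor}
\begin{proof}
  By \eqref{eq:geometric}, these coefficients count the conjugacy
  classes of homomorphisms $X \colon A \to \GL_n(\F_q)$ that define
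  semisimple modules, for $A=\Z^r$ and $A=\Z_p^r$ respectively. If all
  elements of $X(A)$ have order prime to $q$, then the module is
  semisimple by Maschke's theorem. The converse holds because $A$ acts
  on a simple module $R/\mathfrak m \cong \F_{q^d}$ through the group
  $\F_{q^d}^\times$, whose order is prime to $q$.
\end{proof}

\end{document}
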